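\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\def\Aa{\mathcal{A}}
\def\Ss{\mathcal{S}_*}
\def\ZZ{\mathbb{Z}}
\def\Map{\mathrm{Map}}
\def\Ex{\mathrm{Ex}^\infty}
\def\Sing{\mathrm{Sing}\,}
\def\la{\langle}
\def\ra{\rangle}

\theoremstyle{plain}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\title{A Higman theorem for homotopy theories and ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}We determine which ring spectra arise by stabilising a pointed variety of algebras with finitely many operations and identities: they are the connective ones which are recursively presented and have finite $1$-skeleton. The spectra $ku$, $MU$ and $K(\ZZ)$ are examples. This follows from an unstable theorem. The algebras over any recursively presented simplicial theory with finite $1$-skeleton can be described by finitely many strict identities together with one identity on path components. In particular this applies to $E_n$-spaces for $1\leq n\leq\infty$.\end{abstract}

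\maketitle

\section*{Introduction}

Schwede \cite{Sch} attached to each pointed Lawvere theory $T$ a connective ring spectrum $T^s$ whose modules give the stable homotopy theory of simplicial $T$-algebras. Berger and Ratkovic \cite{BR} derived this theorem from a homotopical form of Gabriel's characterisation of module categories. These results lead from theories to rings, and do not say which rings occur. If the operations of $T$ may form a space, every connective ring spectrum does. For classical algebraic structures, given by finitely many operations and finitely many identities, there is a list of computations \cite{Sch,LS}. Here we determine the whole range.

The answer resembles Higman's theorem \cite{Hig} that a finitely generated group embeds in a finitely presented one precisely when it is recursively presented. We show in Theorem \ref{rings} that \emph{a connective ring spectrum is equivalent to $T^s$ for a finitely presented ordinary theory $T$ if and only if it has a recursively presented model and finite $1$-skeleton}. The last condition holds whenever $\pi_0$ is a finitely presented ring and $\pi_1$ a finitely generated bimodule. There is thus a finite list of identities whose stable homotopy theory is that of modules over complex cobordism.

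Our main Theorem \ref{main} is unstable. Let $S$ be a recursively presented simplicial theory with finite $1$-skeleton. We construct a finitely presented ordinary theory $T$, with a distinguished binary operation $b$, such that \emph{the homotopy theory of $S$-algebras is equivalent to that of the simplicial $T$-algebras whose path components satisfy $b(x,x)=*$}. The equivalence preserves underlying homotopy types. For connected algebras the condition on components is void. Both hypotheses on $S$ are necessary, up to equivalence.

The recognition principles for iterated loop spaces \cite{BV,May,BCV} use spaces of operations with infinitely many cells. Our theorem replaces all these coherence homotopies by finitely many continuous operations and strict identities. It thereby also describes, up to homotopy, the structures which finitely many base-point preserving operations and identities can impose on a connected space. This is a form of Wallace's question on the compatibility of spaces and equations, cf. Taylor \cite{Tay,Tay2}.

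The closest precedents known to us are the theorem of Kan and Thurston \cite{KT}, and the work of Baumslag, Dyer and Miller \cite{BDM} on the homology of finitely presented groups. The idea of obtaining finitely many axioms by adding symbols which carry out a computation is due to Kleene \cite{Kle}; for equational logic see Bergstra and Tucker \cite{BT}. The difficulty here is that additional operations normally change the homotopy theory of algebras. We confine the computation to a retract of the algebra which the identities force to be contractible. A covering space argument shows that all but finitely many axioms can be moved into this retract.

The sections have the following contents.\vspace{1ex}

Section \ref{theories} introduces the finiteness conditions, and the \emph{conical} theories, whose algebras have such a retract.

Section \ref{coded} replaces a simplicial theory by a conical one, by coding simplices as elements of the retract. It contains the covering space argument.

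Section \ref{central} proves the main theorem and applies it to iterated loop spaces and to ring spectra.

Section \ref{machines} supplies the remaining ingredient: recursively many identities with values in the retract can be traded for finitely many.\vspace{1ex}

{\bf Terminology.} A \emph{homotopy theory} is an $\infty$-category in the sense of \cite{HTT}, and $\Ss$ is the homotopy theory of based spaces. Ring spectra are associative and unital, and are modelled by symmetric spectra of simplicial sets \cite{HSS}. A map of spaces is \emph{$1$-connected} if it is bijective on $\pi_0$ and surjective on $\pi_1$ at all base points. The $i$-th vertex of a simplex $\omega$ is written $v_i\omega$.

\section{Ordinary vs simplicial theories}\label{theories}

In this section we collect what we need about algebras over a theory, and we identify the free objects in the homotopy theory attached to a conical theory.

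\subsection{Theories and their algebras}
An \emph{ordinary theory} $T$ is a finitary monad on based sets, i.e. a variety of universal algebras with a chosen constant $*$. It is \emph{pointed} if all operations preserve $*$. We also use many-sorted theories, with a chosen constant in each sort.

A \emph{simplicial theory} $S$ is a simplicial object in ordinary theories. An $S$-algebra is a simplicial set $X$ with compatible $S_n$-algebra structures on the sets $X_n$. Ordinary theories are regarded as constant simplicial theories. A map $S\to S'$ is a weak equivalence, resp. $1$-connected, if $S(K)\to S'(K)$ is so for each finite based set $K$. Kan's functor $\Ex$ preserves finite products and so yields a weak equivalence of theories $S\to\Ex S$. We use the following known facts.

\begin{enumerate}
\item[(H1)]The $S$-algebras form a simplicial model category, with weak equivalences and fibrations detected on underlying simplicial sets. So do the simplicial theories. Weak equivalences of theories induce Quillen equivalences \cite{Rezk,Sch}.
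\item[(H2)]Let $\Aa(S)$ be the homotopy theory of $S$-algebras. The forgetful functor is conservative and preserves sifted colimits. A simplicial algebra $W$ over an ordinary theory is the geometric realisation of the constant algebras $W_m$, cf. \cite{Sch} and \cite[5.5.8--9]{HTT}.
\item[(H3)]Consider two homotopy theories which have geometric realisations, and conservative right adjoint functors to $\Ss$ preserving these. A functor between them over $\Ss$ which takes the free object on each $L$ to the free object on $L$ is an equivalence \cite[4.7.3.16]{HA}.
\end{enumerate}

We call $S$ and $S'$ \emph{equivalent} if $\Aa(S)\simeq\Aa(S')$ over $\Ss$. For an ordinary theory, simplicial algebras may be replaced throughout by compactly generated topological algebras, because realisation and singular complex preserve finite products.

\subsection{Finiteness conditions}
An ordinary theory is \emph{finitely presented} if it is defined by finitely many operations and identities. Theories, simplicial theories and symmetric ring spectra are many-sorted algebras over computable signatures. Such an algebra is \emph{recursively presented} if it has recursively enumerable sets of generators and relations. Equivalently, its elements can be numbered, with repetitions, so that the structure maps are computable and equality is recursively enumerable.

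The solutions of a finite system of equations in a recursively presented algebra can be enumerated. In particular, if $S$ is recursively presented then so is $\Ex S$.

\begin{defn}A simplicial theory $S$ has \emph{finite $1$-skeleton} if there is a $1$-connected map $P\to\Ex S$, where $P$ is obtained from the theory of based sets by freely attaching finitely many vertices and edges, each in some arity.\end{defn}

This property passes from the source to the target of a $1$-connected map. It is invariant under weak equivalence because $P$ is cofibrant.

\begin{lem}\label{skeleton}If $S_0$ is finitely presented and $S_1$ is finitely generated, then $S$ has finite $1$-skeleton.\end{lem}

\begin{proof}Give $P$ a vertex for each generator of $S_0$, an edge for each relation of $S_0$, and an edge for each generator of $S_1$. Send the edges of the first kind to degenerate edges. Then $P(K)\to S(K)$ is surjective on vertices and edges, and two vertices with the same image are joined by a zigzag of edges with degenerate image. Hence the map is $1$-connected.\end{proof}

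\subsection{Conical theories}

\begin{defn}A \emph{conical theory} is an ordinary theory $T$ with a chosen binary operation $b$ such that, writing $e(x)=b(x,x)$,
$$b(x,*)=b(*,x)=*,\qquad e(b(x,y))=b(x,y).$$
A simplicial $T$-algebra $W$ is \emph{tight} if the identity $e(x)=*$ holds in $\pi_0(W)$. The tight algebras span a full subcategory $\Aa_0(T)$ of $\Aa(T)$.\end{defn}

Connected algebras are tight. We write $U(W)$ for the underlying object of $W$, and $C(W)$ for the image of the idempotent $e$. It is convenient to treat $U$ and $C$ as two sorts. A conical theory is then described by a two-sorted theory with based operations exhibiting $C$ as a retract of $U$, and an operation $b:C\wedge C\to C$ with $b(y,y)=y$.

To return to one sort, one composes each generator with the inclusion and the retraction, and adds identities saying that it absorbs $e$ in the appropriate places. Finite and recursive presentability therefore mean the same in both descriptions. We call an operation or identity \emph{$U$-valued} or \emph{$C$-valued} according to its output sort.

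\begin{lem}\label{contractible}If $W$ is tight then $C(W)$ is weakly contractible.\end{lem}

\begin{proof}The space $Y=C(W)$ is connected, and it is a retract of $Y\wedge Y$. If $Y$ is $m$-connected then $Y\wedge Y$, and hence $Y$, is $(2m+1)$-connected.\end{proof}

That identities can force contractibility is well known, cf. \cite{Tay}. Let $L\to U(W)$ be a map of based simplicial sets. We say that $W$ is \emph{free on $L$ modulo $C$} if each $W_m$ is freely generated by the based set $L_m$ and some elements of sort $C$.

\begin{prop}\label{free}Let $T$ be conical. The functor $U:\Aa_0(T)\to\Ss$ is conservative and preserves geometric realisations. For each $L$ there is a tight algebra which is free on $L$ modulo $C$, and any such algebra is the free object of $\Aa_0(T)$ on $L$.\end{prop}

\begin{proof}The first assertion follows from (H2), since a realisation of connected spaces is connected. For the second, start from $T(L)$ and attach cells of sort $C$ by the small object argument until $C$ is a contractible Kan complex. Finally, let $W$ be free on $L$ modulo $C$ and let $V$ be tight. The space $\Map(W_m,V)$ is the product of $\Map_*(L_m,U(V))$ and copies of the contractible space $C(V)$. Taking the limit over $\Delta$ gives $\Map(W,V)\simeq\Map_*(L,U(V))$.\end{proof}

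\section{Coded algebras}\label{coded}

We associate to a simplicial theory $S$ a conical theory $S^c$ with $\Aa_0(S^c)\simeq\Aa(S)$. It has infinitely many operations and identities. The main point of this section is that, if $S$ has finite $1$-skeleton, almost all of them can be taken to be $C$-valued. We assume that $S_0$ does not satisfy $x=*$. For that trivial theory our main theorem is obvious.

\subsection{Coding simplices}

\begin{defn}A \emph{coded $S$-algebra} consists of an $S$-algebra $X$, a based set $Y$, and based maps
$$b:Y\wedge Y\to Y,\quad c_n:X_n\to Y,\quad p_{n,i}:X_0\times Y\to X_n,\quad q:Y\to X_1,$$
where $n\geq 0$ for $c_n$, and $n\geq 1$, $0\leq i\leq n$ for $p_{n,i}$, such that
\begin{gather*}b(y,y)=y,\qquad v_i\,p_{n,i}(x,y)=x,\qquad p_{n,i}(v_i\omega,c_n\omega)=\omega,\\
v_0\,q(y)=*,\qquad c_0v_1q(y)=y.\end{gather*}\end{defn}

Thus a simplex $\omega$ is recovered from any of its vertices and its \emph{code} $c_n\omega$. No compatibility of the codes with faces, degeneracies or operations is required.

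Coded algebras form a many-sorted variety in which each sort is a natural retract of $X_0\times Y$, and $Y$ is a natural retract of $X_0$. By Beck's monadicity theorem they are the algebras of a conical theory $S^c$ with $U=X_0$ and $C=Y$. If $S$ is pointed, resp. recursively presented, then so is $S^c$.

\begin{lem}\label{freecoded}Let $(X,Y)$ be the free coded algebra on based sets $K$ of sort $U$ and $K'$ of sort $C$. Then $S(K)\to X$ is a weak equivalence.\end{lem}

\begin{proof}Call a based set with an operation $b$ as above a $b$-set. Let $X^0=S(K)$ and let $Y^0$ be the free $b$-set on $K'$. At first $c_n,p_{n,i},q$ are defined on base points only. We pass from $(X^m,Y^m)$ to $(X^{m+1},Y^{m+1})$ in three steps.

\begin{enumerate}
\item For each simplex $\omega$ of $X^m$ without a code, adjoin to the $b$-set $Y^m$ a free generator $c_n\omega$, and for $n\geq1$ put $p_{n,i}(v_i\omega,c_n\omega)=\omega$. This gives $Y^{m+1}$.
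\item For all $x\in X^m_0$, $y\in Y^{m+1}$ and $(n,i)$ such that $p_{n,i}(x,y)$ is undefined, attach to the $S$-algebra $X^m$ a free $n$-simplex $p_{n,i}(x,y)$ by its $i$-th vertex at $x$.
\item For each $y\in Y^{m+1}$ such that $q(y)$ is undefined, attach a free edge $q(y)$ by its initial vertex at $*$, and give its other vertex the code $y$.
\end{enumerate}

The transition maps have retractions, so they are injective. In a non-trivial variety a free generator does not lie in the subalgebra generated by the others. Hence no value is prescribed twice, and the union is a coded algebra. A map from $(K,K')$ to any coded algebra extends uniquely over each step, because the prescribed values are instances of the axioms. The union is therefore $(X,Y)$. Each $X^m\to X^{m+1}$ is a cobase change of free maps on inclusions $\Delta[0]\to\Delta[n]$, hence an acyclic cofibration.\end{proof}

\begin{prop}\label{coding}There is an equivalence $\Aa_0(S^c)\simeq\Aa(S)$ over $\Ss$.\end{prop}

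\begin{proof}Let $W$ be a simplicial coded algebra, and let $X_{m,n}$ be the set of $n$-simplices of $W_m$. The diagonal of this bisimplicial set is an $S$-algebra $\Phi(W)$. Since $X_{\bullet,n}$ is a natural retract of $U(W)\times C(W)$, the functor $\Phi$ preserves weak equivalences.

More precisely, $v_0:X_{\bullet,n}\to X_{\bullet,0}$ is a retract of the projection $U(W)\times C(W)\to U(W)$. For tight $W$ it is thus a weak equivalence, by Lemma \ref{contractible}. So are its section $X_{\bullet,0}\to X_{\bullet,n}$ and, on taking diagonals, the natural map $U(W)\to\Phi(W)$. Therefore $\Phi$ induces a functor $\Aa_0(S^c)\to\Aa(S)$ over $\Ss$.

If $W$ is free on $L$ modulo $C$, then each $S(L_m)\to X_{m,\bullet}$ is a weak equivalence by Lemma \ref{freecoded}. Hence so is $S(L)\to\Phi(W)$. We conclude by Proposition \ref{free} and (H3).\end{proof}

\subsection{A covering space argument}

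\begin{defn}A conical theory is \emph{finitely presented modulo $C$} if it has a two-sorted presentation in which only finitely many generators and finitely many relations are $U$-valued.\end{defn}

\begin{prop}\label{covering}Let $\phi:P\to S$ be $1$-connected, where $P$ is freely generated by finitely many vertices and edges. Then $S^c$ is finitely presented modulo $C$.\end{prop}

\begin{proof}Put $\omega^+=p_{1,0}(x,y)$, $\omega^-=p_{1,1}(x,y)$ and $\sigma=p_{2,0}(x,y)$. Consider the $U$-valued operations
$$\mu^+(x,y)=v_1\omega^+,\qquad\mu^-(x,y)=v_0\omega^-.$$

We define a two-sorted theory $T$ by a presentation. The $U$-valued generators are $\mu^+,\mu^-$ and the free generators of $P_0$. There is a $C$-valued generator $\{t\}$ for every $C$-valued operation $t$ of $S^c$. The $C$-valued relations are all identities between $C$-valued terms in these generators which hold in $S^c$. The $U$-valued relations are
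\begin{align}
\mu^\pm(x,y)&=\mu^\pm(x,\{c_1\omega^\pm\}),\label{r1}\\
\mu^\mp(\mu^\pm(x,y),\{c_1\omega^\pm\})&=x,\label{r2}\\
\mu^+(\mu^+(x,\{c_1d_2\sigma\}),\{c_1d_0\sigma\})&=\mu^+(x,\{c_1d_1\sigma\}),\label{r3}
\end{align}
and, for each of the finitely many free generators $g$ of $P_1$,
\begin{multline}\label{r4}
\mu^+\big((v_0g)(x_1,\dots,x_k),\{c_1g(\omega_1^+,\dots,\omega_k^+)\}\big)\\=(v_1g)\big(\mu^+(x_1,y_1),\dots,\mu^+(x_k,y_k)\big).
\end{multline}
Here $\omega_i^+=p_{1,0}(x_i,y_i)$, and each expression in braces is a single generator applied to the variables occurring in it. These relations hold in $S^c$. It suffices to show that the resulting map $T\to S^c$ is invertible.

The identity $\{c_0\}(\mu^+(*,\{c_1q\}(y)))=y$ is $C$-valued and holds in $S^c$, hence in $T$. So in both theories every free algebra is, compatibly, a retract of one with generators of sort $U$ only. Let $K$ be a finite based set, $W$ the free $T$-algebra on $K$, and $(X,Y)$ the free coded algebra on $K$. By the choice of $C$-valued generators and relations, $C(W)\to Y$ is bijective, and we identify these sets. We must show that $\theta:U(W)\to X_0$ is bijective.

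For an edge $\omega$ of $X$ and $u\in\theta^{-1}(v_0\omega)$ put
$$u\cdot\omega=\mu^+(u,c_1\omega)\in\theta^{-1}(v_1\omega).$$
Relation (\ref{r2}) with $y=c_1\omega$ shows that $u\mapsto u\cdot\omega$ is bijective, with inverse $\mu^-(-,c_1\omega)$. Taking for $y$ the code of a $2$-simplex $\sigma$, relation (\ref{r3}) gives $(u\cdot d_2\sigma)\cdot d_0\sigma=u\cdot d_1\sigma$. In particular, degenerate edges act as idempotent bijections, hence trivially. The fibres of $\theta$ thus form a local system on $X$. In other words, $U(W)$ is the vertex set of a \emph{covering} $\tilde X\to X$.

The set $U(W)$ is a $P_0$-algebra containing $K$, which gives a map $a:P_0(K)\to U(W)$ with $\theta a=\phi$. Consider the edges $\gamma$ of $P(K)$ such that $a(v_0\gamma)\cdot\phi(\gamma)=a(v_1\gamma)$. They include the degenerate edges on $K$, and by (\ref{r4}) they are closed under the generators of $P_1$. So all edges have this property, and $a$ extends to a lifting $P(K)\to\tilde X$.

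By hypothesis and Lemma \ref{freecoded}, the map $P(K)\to X$ is $1$-connected. Therefore the union $X'$ of the components of $\tilde X$ which meet the image of $a$ maps isomorphically onto $X$.

It remains to see that $X'=\tilde X$. The set $X'_0$ contains $K$. By (\ref{r1}), the vertex $\mu^\pm(u,y)$ is joined to $u$ by an edge, so $X'_0$ is closed under $\mu^\pm(-,y)$ for all $y\in Y$. Let $f$ be a generator of $P_0$, and suppose that $u_i$ lies in the component of $a(t_i)$. Applying (\ref{r4}) with $g=s_0f$ to one argument at a time, we find that $f(u_1,\dots,u_k)$ lies in the component of $a(f(t_1,\dots,t_k))$. Thus $X'_0$ is closed under all $U$-valued generators of $T$, whence $X'_0=U(W)$.\end{proof}

\section{Homotopical Higman theory}\label{central}

We now prove the main theorem and deduce its stable form. We use Lemma \ref{extension} and Theorem \ref{trade}, whose proofs do not depend on this section.

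\subsection{The main theorem}

\begin{thm}\label{main}For a simplicial theory $S$ the following conditions are equivalent:
\begin{enumerate}
\item[(a)]$S$ is equivalent to a recursively presented theory with finite $1$-skeleton;
\item[(b)]there is a finitely presented conical theory $T$ with $\Aa(S)\simeq\Aa_0(T)$ over $\Ss$.
\end{enumerate}
If the theory in (a) is pointed then $T$ can be chosen pointed.\end{thm}

\begin{proof}Assume (a). Replacing $S$ by the theory in (a) and applying $\Ex$, we may suppose that $S$ is recursively presented and satisfies the hypothesis of Proposition \ref{covering}. Then $S^c$ is recursively presented, and finitely presented modulo $C$. Theorem \ref{trade} provides a finitely presented conical theory $T$ with $\Aa_0(T)\simeq\Aa_0(S^c)$, and Proposition \ref{coding} gives (b). Each step preserves pointedness.

Assume (b). Base $\Delta[1]$ at $0$. Let $S'$ be the simplicial theory whose algebras are the simplicial $T$-algebras $W$ with a map $C(W)\wedge\Delta[1]\to C(W)$ restricting to the identity at $1$. Thus $S'_n$ is obtained from $T$ by freely adjoining $n$ based operations $C\to C$. The theory $S'$ is recursively presented, and has finite $1$-skeleton by Lemma \ref{skeleton}. Its algebras are tight, and by Lemma \ref{extension} the $T$-algebra $S'(L)$ is free on $L$ modulo $C$. Proposition \ref{free} and (H3) show that $\Aa(S')\to\Aa_0(T)$ is an equivalence.\end{proof}

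\begin{cor}\label{connected}The following two classes of pointed theories yield the same homotopy theories of connected algebras, up to equivalence over $\Ss$:
\begin{enumerate}\item[(a)]the finitely presented ordinary theories;
\item[(b)]the recursively presented simplicial theories with finite $1$-skeleton.\end{enumerate}\end{cor}

\begin{proof}Class (a) is contained in class (b) by Lemma \ref{skeleton}. The converse follows from Theorem \ref{main}, since connected algebras are tight.\end{proof}

\begin{rem}Some condition on path components is unavoidable in Theorem \ref{main}. If $\Aa(S)$ is equivalent over $\Ss$ to the whole of $\Aa(T)$ for an ordinary theory $T$, then each $S(K)$ is weakly equivalent to the discrete set $T(K)$.\end{rem}

\subsection{Iterated loop spaces}
Consider a type of structured category defined by finitely many functors $\mathcal{C}^k\to\mathcal{C}$, including a constant, finitely many identities between their composites, finitely many natural transformations, and finitely many commutative diagrams. The nerves of the free structured categories form a recursively presented simplicial theory $S$.

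Let $S'$ be obtained from $S_0$ by attaching an edge for each generating transformation. The map $S'(K)\to S(K)$ is bijective on vertices, and the images of its edges generate the free structured category under composition. It is therefore $1$-connected, and Lemma \ref{skeleton} shows that $S$ has finite $1$-skeleton. So Theorem \ref{main} applies to every such $S$.

\begin{cor}\label{loops}For each $1\leq n\leq\infty$ there is a finitely presented pointed conical theory whose tight algebras have the homotopy theory of $E_n$-spaces. Its connected algebras have the homotopy theory of $n$-connected based spaces, or of $0$-connected spectra if $n=\infty$, with $\Omega^n$ as the underlying space functor.\end{cor}

\begin{proof}For finite $n$ take $n$-fold monoidal categories. The nerve of their operad is an $E_n$-operad by \cite{BFSV}. For $n=\infty$ take permutative categories, which give the Barratt-Eccles operad. These theories are pointed because the units are strict. The second assertion is the recognition principle \cite{May}, \cite[5.2.6]{HA}.\end{proof}

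\subsection{The range of Schwede's construction}
A pointed simplicial theory $S$ has an underlying $\Gamma$-space $K\mapsto S(K)$. The assembly map makes it a $\Gamma$-ring, which evaluation on spheres turns into a symmetric ring spectrum $S^s$. By Schwede's theorem the stabilisation of $\Aa(S)$ is the homotopy theory of $S^s$-modules, and the free algebra on one generator corresponds to the free module of rank one. See \cite[Theorem 4.4]{Sch}, and also \cite{SS,BR}.

\begin{defn}A connective ring spectrum $R$ has \emph{finite $1$-skeleton} if there is a map $F\to R$ in the homotopy category of ring spectra such that $F$ is free on finitely many generators of degree $0$, the map $\pi_0F\to\pi_0R$ is surjective, and $\pi_1(R,F)$ is a finitely generated $\pi_0F$-bimodule.\end{defn}

By the long exact sequence of the pair, this forces $\pi_0R$ to be a finitely presented ring. It holds if $\pi_0R$ is finitely presented and $\pi_1R$ is a finitely generated bimodule.

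\begin{prop}\label{modules}For each connective ring spectrum $R$ there is a pointed simplicial theory $S_R$ such that $\Aa(S_R)$ is equivalent over $\Ss$ to the homotopy theory of connective $R$-modules. If $R$ is recursively presented, resp. has finite $1$-skeleton, then the same holds for $S_R$.\end{prop}

\begin{proof}We use algebraically fibrant objects, cf. Nikolaus \cite{Nik}. Let $J$ be the explicit list of generating stable acyclic cofibrations in \cite[3.4]{HSS}. These are maps between finitely presented symmetric spectra. Consider the simplicial category of $R$-modules $M$ equipped, for each $A\to B$ in $J$, with a based section of $\Map(B,M)\to\Map(A,M)$. Such modules are fibrant.

The free object $\hat M$ on a module $M$ is the union of a sequence $0=M_{-1}\subset M=M_0\subset M_1\subset\cdots$. Writing $E_m=\Map(A,M_m)$, the module $M_{m+1}$ is the pushout of $M_m$ along the maps
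$$R\wedge(A\wedge E_m\cup B\wedge E_{m-1})\longrightarrow R\wedge B\wedge E_m.$$
Thus $M\to\hat M$ is an acyclic cofibration. The objects $\widehat{R\wedge K}$, for finite $K$, are the finite copowers of $\hat R$. They define a pointed simplicial theory $S_R$, natural in $R$, where $S_R(K)$ is the zeroth space of $\widehat{R\wedge K}$. Their mapping spaces are the derived mapping spaces between finitely generated free $R$-modules.

Both $\Aa(S_R)$ and the connective $R$-modules are freely generated by these objects under sifted colimits \cite[5.5.8.22]{HTT}, \cite[7.1.4]{HA}. This gives the equivalence. The simplices of $E_m$ are the solutions of finite systems of equations in $M_m$, so the construction preserves recursive presentability.

Now let $F\to R$ exhibit a finite $1$-skeleton. A fibrant replacement of $R$ changes $S_R$ by a weak equivalence, so we may assume that $F\to R$ is a strict map. Let $r_1,\dots,r_k$ be the generators of $F$. Define $P'\to S_F$ as follows. The generating vertices represent sum, negative and the $r_i$. There is an edge for each abelian group axiom and for the additivity of each $r_i$. There is one more edge, a loop at $*$ in arity one, representing the Hopf element $\eta\in\pi_1F$.

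This map is bijective on $\pi_0$. Since $F$ is a wedge of spheres, $\pi_1(F\wedge K)$ consists of the classes $\eta t$ with $t\in\pi_0(F\wedge K)$. These are obtained by substitution into the last edge. Translation by vertices carries surjectivity to the other base points. So $P'\to S_F$ is $1$-connected.

Represent each of the finitely many generators of $\pi_1(R,F)$ by a unary term $\rho$ of $P'_0$ and an edge of $S_R$ from $*$ to the image of $\rho$. Attaching corresponding edges to $P'$ gives $P\to S_R$. This is bijective on $\pi_0$, since the terms $\rho$ generate the kernel of $\pi_0F\to\pi_0R$ as an ideal. By translation and additivity, it suffices to prove surjectivity on $\pi_1$ at $*$ in arity one.

Every vertex of $P$ lies in $P'$, so a path of $P$ starting at $*$ defines a class in $\pi_1(R,F)$. The set of these classes contains the chosen generators. Applying the operations of $P'_0$, and rejoining the initial point to $*$ inside $P'$, shows that it is closed under sum, negative and left multiplication by the $r_i$. Substitution shows that it is closed under right multiplication. So it is all of $\pi_1(R,F)$.

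Given $\alpha\in\pi_1R$, choose a path in $P$ with the same class in $\pi_1(R,F)$. Its end point vanishes in $\pi_0F$, so the path can be closed up inside $P'$. The resulting loop differs from $\alpha$ by the image of an element of $\pi_1F$, and this element comes from $P'$.\end{proof}

\begin{thm}\label{rings}For a connective ring spectrum $R$ the following conditions are equivalent:
\begin{enumerate}
\item[(a)]$R$ has a recursively presented model and finite $1$-skeleton;
\item[(b)]the homotopy theory of connective $R$-modules is equivalent over $\Ss$ to $\Aa_0(T)$ for a finitely presented pointed conical theory $T$;
\item[(c)]$R\simeq T^s$ for a finitely presented pointed ordinary theory $T$.
\end{enumerate}\end{thm}

\begin{proof}Proposition \ref{modules} and Theorem \ref{main} show that (a) implies (b).

Assume (b). The connected $T$-algebras correspond to the $0$-connected $R$-modules, and the free algebra on the circle corresponds to $\Sigma R$. Connected algebras are closed under colimits in $\Aa(T)$ and include all suspensions. Stabilisation is the colimit along suspension in presentable $\infty$-categories, so $\Aa(T)$ and its connected part have the same stabilisation. We obtain an equivalence between $T^s$-modules and $R$-modules taking $\Sigma T^s$ to $\Sigma R$. Comparing endomorphism rings gives (c).

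Assume (c). The simplices of $T^s$ are terms modulo the identities of $T$, and the product is given by substitution. So $T^s$ is recursively presented. Choose a simplicial resolution $G_\bullet\to T$ by free pointed theories with $G_0$ and $G_1$ finitely generated. Then $T^s$ is the realisation of $G_\bullet^s$.

Let $G$ be the free pointed theory on a wedge $A$ of representable $\Gamma$-sets. It is the union of the $\Gamma$-sets $G^{(0)}=\Gamma^1$ and $G^{(m+1)}=\Gamma^1\vee (A\circ G^{(m)})$. Since $A$ is cofibrant, Lydakis \cite{Lyd} shows that $A\wedge-$ preserves stable equivalences and that assembly $A\wedge B\to A\circ B$ is a stable equivalence. By induction, $G^s$ is equivalent to the tensor algebra on $A$. Moreover, a representable $\Gamma$-set is stably a finite wedge of $0$-spheres. Hence $F=G_0^s$ and $G_1^s$ are free on finitely many generators of degree $0$.

Consider the simplicial ring $\Lambda_\bullet=\pi_0G^s_\bullet$, with Moore complex $N_\bullet$ and $N_1=\ker d_1$. The skeletal spectral sequence shows that $\pi_0F\to\pi_0T^s$ is surjective and that $\pi_1(T^s,F)=N_1/d_0N_2$. The ideal $N_1$ is generated by the elements $a-s_0d_1a$, where $a$ runs through a finite generating set of $\Lambda_1$. As in any simplicial ring, $\ker d_0$ annihilates $N_1/d_0N_2$ on both sides. This quotient is therefore a finitely generated $\Lambda_0$-bimodule, which proves (a).\end{proof}

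A presentable stable homotopy theory with a compact generator is the homotopy theory of modules over the endomorphism ring of that generator \cite{SS}, \cite[7.1.2.1]{HA}. This gives a criterion in the style of Gabriel.

\begin{cor}A presentable stable homotopy theory is the stabilisation of a finitely presented pointed variety if and only if it has a compact generator whose endomorphism ring spectrum is connective, has a recursively presented model, and has finite $1$-skeleton.\end{cor}

\begin{cor}Each of $K(\ZZ)$, $ko$, $ku$, $MO$ and $MU$ is equivalent to $T^s$ for a finitely presented pointed ordinary theory $T$.\end{cor}

\begin{proof}In each case $\pi_0$ is $\ZZ$ or $\ZZ/2$ and $\pi_1$ is finite, so we only need recursively presented models. For a semialgebraic set $M$ defined over $\mathbb{Q}$, let $\Sing M$ consist of the singular simplices whose graphs are semialgebraic over $\mathbb{Q}$. This construction preserves products and is effective by Tarski's decision procedure. It gives the homotopy type of $M$ by the comparison theorems of \cite[Chapter III]{DK}.

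The first three spectra are obtained by applying the functor of \cite{EM} degreewise to the bipermutative groupoids with automorphism groups $GL_n(\ZZ)$, $\Sing O(n)$ and $\Sing U(n)$. A simplex of the result is a finite system of matrices subject to finitely many equations. For $MO$ use the Thom spaces $EG_+\wedge_G\Sing S^n$ with $G=\Sing O(n)$. For $MU$ use $\Omega^n\Ex(EG_+\wedge_G\Sing S^{2n})$ with $G=\Sing U(n)$. The usual products are computable.\end{proof}

\section{Free extensions and stack machines}\label{machines}

We show that $C$-valued operations can be added to a conical theory without changing its tight algebras, as long as no collapse occurs. We then use such operations to run a machine which derives all $C$-valued identities.

\subsection{Free extensions}
Let $T$ be conical. A \emph{module} is a functor from $T$-algebras in sets to based sets which preserves filtered colimits and reflexive coequalisers. The functors $U$ and $C$ are modules, and modules are closed under finite products and colimits.

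Let $i:A\to B$ and $\alpha:A\to C$ be maps of modules, and assume that \emph{$i$ is injective on free algebras}. The $T$-algebras $W$ equipped with a based map $\beta:B(W)\to C(W)$ such that $\beta i=\alpha$ are the algebras of a conical theory $T'$. We call it a \emph{free extension} of $T$. It is pointed if $T$ is pointed and $B(*)=*$.

\begin{lem}\label{extension}Let $W$ be the free $T'$-algebra on $(K,K')$. As a $T$-algebra, $W$ is freely generated by $K$, $K'$ and the family of elements $\beta(x)$, $x\in B(W)\setminus A(W)$. Restriction is an equivalence $\Aa_0(T')\simeq\Aa_0(T)$ over $\Ss$.\end{lem}

\begin{proof}Let $W^0$ be the free $T$-algebra on $(K,K')$. Form $W^{m+1}$ from $W^m$ by adjoining a free generator $\beta(x)$ of sort $C$ for each $x\in B(W^m)$ which lies neither in $A(W^m)$ nor, when $m>0$, in $B(W^{m-1})$.

Each $W^{m-1}\to W^m$ has a retraction. Hence $B(W^{m-1})\to B(W^m)$ is injective and $A(W^m)\cap B(W^{m-1})=A(W^{m-1})$. So $\alpha$ and the new generators define compatible maps $\beta:B(W^m)\to C(W^{m+1})$, which make the union a $T'$-algebra. A homomorphism $f$ from $W^0$ to a $T'$-algebra extends uniquely by the rule $f(\beta x)=\beta(B(f)x)$. The union is therefore $W$.

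It follows that a simplicial $T'$-algebra which is free on $L$ modulo $C$ remains so as a $T$-algebra. Proposition \ref{free} and (H3) give the last assertion.\end{proof}

\subsection{Trading identities for operations}

\begin{thm}\label{trade}Let $T$ be a conical theory which is recursively presented, and finitely presented modulo $C$. There is a finitely presented conical theory $T'$ with $\Aa_0(T')\simeq\Aa_0(T)$ over $\Ss$. If $T$ is pointed then so is $T'$.\end{thm}

\begin{proof}If $y=*$ holds for a variable $y$ of sort $C$, then $T$ is already finitely presented. Otherwise we make three free extensions. The first two preserve the hypotheses on $T$, and after each of them we keep the name $T$.\vspace{1ex}

\emph{Step 1: constructors.} Taking $A=*$ and $B=U\vee(C\times C)\vee C\vee C$, we adjoin based operations
$$j:U\to C,\qquad\la-,-\ra:C\times C\to C,\qquad\tau_0,\tau_1:C\to C.$$
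By Lemma \ref{extension}, in a free algebra they are injective and their images meet only in $*$. The same lemma shows that this persists under further free extensions.

Put $\underline n(y)=\tau_0^n\tau_1(y)$. In a free algebra, and for $y\neq*$, this element differs from $*$ and determines both $n$ and $y$. For a tuple $z=(z_1,\dots,z_k)$ we write
$$[z\,|\,w]=\la z_1,\la z_2,\dots\la z_k,w\ra\dots\ra\ra,$$
where $j$ is first applied to the entries of sort $U$.\vspace{1ex}

\emph{Step 2: finite generation.} Enumerate the $C$-valued operations as $g_n:D_n\to C$, where $D_n$ is a finite product of copies of $U$ and $C$. If $T$ is pointed, put $a=*$ and $A=\bigvee_n D_n$. If not, choose a constant $a\neq*$ of sort $U$ and put $A=\bigvee_n(D_n)_+$. The maps
$$e_n(z)=\underline n([a,z\,|\,*])$$
define a map $A\to C$ which is injective on free algebras. The free extension along this map, with $\alpha=(g_n)$, adds one operation $\beta:C\to C$ such that $g_n=\beta e_n$ for all $n$.

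Now $T$ is generated by a finite set $\Omega$ of operations, in which we include the constants $*$ and the identity operations of both sorts. It is presented by finitely many $U$-valued relations together with all valid $C$-valued identities in $\Omega$. Fix a computable enumeration $t^n_0(z)=t^n_1(z)$, $n\geq0$, of the latter.\vspace{1ex}

\emph{Step 3: the machine.} Regard the elements of $C\times C$ as pairs of stacks. A \emph{move} is one of the following finitely many rules, where $f\in\Omega$:
\begin{gather*}
([y\,|\,w],w')\mapsto(w,[y\,|\,w']),\qquad (w,[y\,|\,w'])\mapsto([y\,|\,w],w'),\\
([y\,|\,w],w')\mapsto([y,y\,|\,w],w'),\qquad([y,y'\,|\,w],w')\mapsto([y',y\,|\,w],w'),\\
([z\,|\,w],w')\mapsto([f(z)\,|\,w],w'),\qquad (w,w')\mapsto(w,w').
\end{gather*}
In a free algebra each left-hand side determines its variables, so moves are partial maps. The first four moves allow us to copy any entry of the first stack to its top. The fifth evaluates a generator, and for the identity of $U$ it tests whether an entry lies in the image of $j$.

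We can therefore compute, for each $n$, a word $m_n$ in the moves which first tests the entries $z$ and then evaluates $t^n_1$ and $t^n_0$. In a free algebra, $m_n$ is defined exactly on the pairs $([z\,|\,w],w')$ with $z$ of the appropriate sorts. It acts by
$$([z\,|\,w],w')\mapsto([t^n_0(z),t^n_1(z),z\,|\,w],w'),$$
and this calculation uses no identities of $T$.

Two stacks suffice to simulate a Turing machine. There is thus a deterministic automaton with finitely many states and two \emph{control stacks} over a finite alphabet $\{0,\dots,N\}$ with the following properties.
\begin{itemize}
\item A transition $(\kappa,a,a')\mapsto(\kappa',u,u')$ reads the top letters $a,a'$ in state $\kappa$, replaces them by words $u,u'$, and emits a move. The letter $0$ marks the bottom of a stack and is never removed.
\item Started in state $\kappa_0$ with stacks $1^n0$ and $0$, it emits $m_n$, up to identity moves, and reaches a state $\kappa_1$ from which there is no transition.
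\item Started in state $\kappa_0$ with second stack $0$, it reaches $\kappa_1$ only if its first stack initially begins with a word $1^n0$.
\end{itemize}

A pointed theory has no constants with which to represent letters. We represent the letter $a$ by $\underline a(v)$, where $v$ is an additional variable, and write $\underline u(v)$ for the tuple representing a word $u$. Let $B$ be the quotient of the wedge of $C$ and of copies of $C^5$, with elements written $H^\epsilon_\kappa(v,l,r,w,w')$ for each state $\kappa$ and $\epsilon=0,1$, by the relations
\begin{align}
H^\epsilon_\kappa\big(v,[\underline a(v)\,|\,l],[\underline a'(v)\,|\,r],d\big)&=H^\epsilon_{\kappa'}\big(v,[\underline u(v)\,|\,l],[\underline u'(v)\,|\,r],d'\big),\label{m1}\\
H^0_{\kappa_0}\big(v,l,[\underline0(v)\,|\,*],w,w'\big)&=H^1_{\kappa_0}\big(v,l,[\underline0(v)\,|\,*],w,w'\big),\label{m2}\\
H^\epsilon_{\kappa_1}\big(\la y_0,y_1\ra,l,r,[y_0,y_1\,|\,w],w'\big)&=y_\epsilon.\label{m3}
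\end{align}
There is one relation (\ref{m1}) for each $\epsilon$ and each transition, with $d\mapsto d'$ the emitted move.

We claim that $C(W)\to B(W)$ is injective for each free $T$-algebra $W$. We construct a retraction $\lambda$ of sets. For $v=*$ put $\lambda H^\epsilon_\kappa(v,l,r,w,w')=*$. For $v\neq*$, at most one left-hand side of (\ref{m1}) matches the given symbol, and it matches in only one way. Apply these rules from left to right as long as possible. If the process stops at a left-hand side of (\ref{m3}), let the value of $\lambda$ be $y_\epsilon$. In all other cases let it be $*$.

By construction $\lambda$ respects (\ref{m1}). It respects (\ref{m3}), because $\la y_0,y_1\ra=*$ implies $y_0=y_1=*$. The two sides of (\ref{m2}) undergo the same process. Either both receive the value $*$, or $v\neq*$ and both reach (\ref{m3}). In the latter case $l$ begins with the representation of some $1^n0$, and the word $m_n$ has been applied to $(w,w')$. Then $y_0=t^n_0(z)=t^n_1(z)=y_1$ for some tuple $z$ in $W$. So $\lambda$ respects (\ref{m2}) as well, and the claim follows.

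Let $T'$ be the free extension along $C\to B$ with $\alpha=\mathrm{id}_C$. By Lemma \ref{extension} we have $\Aa_0(T')\simeq\Aa_0(T)$. The theory $T'$ is generated by $\Omega$ and the finitely many based operations $H^\epsilon_\kappa$. Its relations are those of $T$ together with (\ref{m1})--(\ref{m3}).

The infinitely many relations $t^n_0=t^n_1$ are now redundant. Indeed, substitute into (\ref{m2})
$$v=\la t^n_0(z),t^n_1(z)\ra,\qquad l=[\underline{1^n0}(v)\,|\,*],\qquad(w,w')=([z\,|\,*],*).$$
Relations (\ref{m1}) and (\ref{m3}) alone transform the left-hand side into $t^n_0(z)$ and the right-hand side into $t^n_1(z)$. Hence $T'$ is finitely presented. All three extensions preserve pointedness.\end{proof}

\end{document}
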